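\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\FF{\mathbb F}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\sr{\operatorname{sr}}
\def\Ad{\operatorname{Ad}}
\def\eps{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title[Full group $C^*$-algebras]{Stable Rank of Full Group $C^*$-Algebras. \\
Thompson's Group $F$ and Groups with Commuting Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the full $C^*$-algebra of a non-amenable discrete group can have
finite stable rank. The stable rank is two for Thompson's group $F$ and for
the Lodha--Moore group, and every integer greater than one occurs for some
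finitely presented non-amenable group. These results follow from a formula
for groups with a displaceable normal subgroup. We also show that every
countable group embeds in one whose full $C^*$-algebra has stable rank at
most two.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The problem of computing the stable rank of group $C^*$-algebras goes back to
Rieffel \cite{r}. For discrete groups, work on it has followed two lines. The
first concerns classes of amenable groups, such as the nilpotent ones
\cite{ak1,ak2}. The second concerns the reduced algebras of non-amenable
groups, which very often have stable rank one \cite{dhr,go,kp}. The full algebra
$C^*(G)$ of a non-amenable group is much less accessible, since it has to
accommodate all unitary representations at once. Its stable rank is infinite
if $G$ is free \cite[\S6]{r}, and we know of no non-amenable discrete group for
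which it has been shown to be finite. This leaves the question whether
finite stable rank of $C^*(G)$ forces amenability. We answer it in the
negative. Our main result, Theorem \ref{main}, applies to a group $G$ with a
normal subgroup $N$ which is `displaceable' in the sense of \S2. It says that
either $C^*(G)$ has a purely infinite simple quotient, or
$$ \sr(C^*(G/N))\leq\sr(C^*(G))\leq\max\{2,\sr(C^*(G/N))\}. $$
We deduce that the stable rank is two for Thompson's group $F$ and for the
finitely presented non-amenable group of Lodha and Moore \cite{lm}
(cf. Corollary \ref{thompson}). Subgroups give no obstruction: the stable rank
is at most two for $SL_\infty(\Z)$, and for a suitable overgroup of any given
countable group (cf. Corollary \ref{large}).

The main work is in Theorem \ref{divisible}, where we construct approximately
central order zero maps from matrix algebras into $C^*(G)$. Such maps are far
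from unital, because they vanish in the trivial representation. We show that the
defect nevertheless becomes small in the sense of Cuntz comparison when it is
multiplied by a given element of the kernel of $C^*(G)\rightarrow C^*(G/N)$.
The construction uses only commutation relations in $G$, and so it is valid in
every representation. Selflessness and $\mathcal Z$-stability of the reduced
algebra of $F$ have recently been studied by Bruce and Geffen \cite{bg}. A proof
that $F$ is non-amenable appears in the preprint \cite{o}. We use neither of
these two papers.

Several of our tools come from the theory of $\mathcal Z$-stability. The passage
from central matrix cones to comparison is an argument of R{\o}rdam \cite{ro},
in the form given to it by Hirshberg and Orovitz \cite{ho}. The idea of
shrinking a defect by means of many commuting copies is taken from Winter
\cite{w}, and commuting embeddings are patched by a homotopy as in \cite{hrw}.
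Our averaging over an amenable group is in the spirit of Matui and Sato
\cite{ms}. Proposition \ref{trace} uses subgroups with disjoint supports much
as Dudko and Medynets do in their study of characters \cite{dm}.

The operator algebraic part of the argument, Lemma \ref{relative}, makes no
reference to groups and may be useful elsewhere. Two things are left undecided.
If $\sr(C^*(G/N))=1$, our formula does not distinguish between the values one
and two. Also, the method does not apply to $SL_n(\Z)$ with $n$ finite.

\section{Preliminaries on comparison and order zero maps}

Let $A$ be a $C^*$-algebra and let $a,b$ be positive matrices over $A$. We write
$a\precsim b$, or $[a]\leq[b]$, if $a$ is a limit of elements $y^*by$ with $y$ a
rectangular matrix over $A$. We put $[a]+[b]=[a\oplus b]$. The following facts
will be used freely (cf. \cite[\S2]{kr}); the last one is immediate from the
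definition.
\begin{description}
\item[(CS1)] $[y^*y]=[yy^*]$, and $0\leq a\leq b$ implies $a\precsim b$.
\item[(CS2)] $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item[(CS3)] If $\|a-b\|<\eps$ then $(a-\eps)_+\precsim b$. If $a\precsim b$ and
$\eps>0$ then $(a-\eps)_+=y^*by$ for some $y$.
\item[(CS4)] If $a\precsim b$ over a $C^*$-subalgebra $D$ of $A$, and $c\in A_+$
commutes with $D$, then $ac\precsim bc$.
\end{description}

By an {\em order zero map} $\phi:M_k\rightarrow A$ we always mean a completely
positive contraction which preserves orthogonality. By \cite{wz}, these are
exactly the maps $\phi(y)=\rho(\operatorname{id}\otimes y)$, where $\rho$ is a
$*$-homomorphism from the cone $C_0((0,1])\otimes M_k$ to $A$. For continuous
$f:[0,1]\rightarrow[0,1]$ with $f(0)=0$ we have the order zero map
$f(\phi)(y)=\rho(f\otimes y)$, and $f(\phi)(1)=f(\phi(1))$. We denote matrix units
by $e_{ab}$. The cone description, together with (CS1) and (CS2), gives:
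\begin{description}
\item[(CS5)] If the entries of a positive matrix $c$ commute with $\phi(M_k)$, and
$p\in M_k$ is a projection of rank $j$, then $[c\phi(p)]=j[c\phi(e_{11})]$.
\end{description}
The cone over $M_k$ is projective \cite[Theorem 10.2.1]{l}. Hence order zero maps
lift from quotients, and an order zero map into the closure of an increasing
union of $C^*$-subalgebras is a limit of order zero maps into these subalgebras.
Combining the lifting property with Glimm's lemma, we see that for each
irreducible representation $\pi$ of $A$ of dimension at least $k$ there is an
order zero map $\phi:M_k\rightarrow A$ with $\pi(\phi(1))\neq0$.

\begin{lemm}\label{join}
Let $A$ be unital and let $\phi_1,\ldots,\phi_m:M_k\rightarrow A$ be order zero
maps with mutually commuting ranges. Let $D$ be the unital $C^*$-algebra they
generate. Then there is an order zero map $\Phi:M_k\rightarrow D$ such that
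$\Phi(1)=\max_j\phi_j(1)$ and $\phi_j(e_{11})\precsim\Phi(e_{11})$ over $D$ for
all $j$.
\end{lemm}
\begin{proof}
By induction we may take $m=2$. Then $D$ is a quotient of the tensor square of
the unitized cone, that is, of
$$ \{f\in C([0,1]^2,M_k\otimes M_k):f(s,0)\in M_k\otimes1,\;
   f(0,t)\in1\otimes M_k\}. $$
So we may assume that $D$ is this algebra, $\phi_1(y)=s(y\otimes1)$ and
$\phi_2(y)=t(1\otimes y)$. Let $(U_r)_{r\in[0,1]}$ be a path of unitaries in
$M_k\otimes M_k$ from $1$ to the flip, and write $U=U_{t/(s+t)}$. The functions
\begin{align*}
\Phi(y) &= \max(s,t)\,U(y\otimes1)U^*, \\
v_1 &= s^{1/2}\,U(e_{11}\otimes1), \\
v_2 &= t^{1/2}\,UU_1^*(1\otimes e_{11}),
\end{align*}
extended by zero at the origin, belong to $D$. The map $\Phi$ has order zero,
$v_j^*v_j=\phi_j(e_{11})$ and $v_jv_j^*\leq\Phi(e_{11})$.
\end{proof}

\begin{defi}\label{along}
{\rm Let $I$ be a closed ideal of a unital $C^*$-algebra $A$. We say that $A$ is
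{\em divisible along} $I$ if for every $n\geq1$, finite $\F\subseteq A$, positive
contraction $x\in I$ and $\eps>0$ there are an order zero map
$\psi:M_n\rightarrow A$ and $v\in A$ such that
\begin{description}
\item[(DV1)] $\|\psi(y)a-a\psi(y)\|\leq\eps\|y\|$ for $y\in M_n$ and $a\in\F$,
\item[(DV2)] $\psi(e_{11})v=v$ and $\|v^*v-(1-\psi(1))x\|<\eps$.
\end{description}}
\end{defi}

In this situation every quotient of $A$ is divisible along the image of $I$.

\begin{lemm}\label{comparison}
Let $A$ be divisible along $I$. Let $x\in I_+$ and let $b$ be a positive matrix
over $A$. If $n[x]+[1]\leq n[b]$ for some $n\geq1$, then $x\precsim b$.
\end{lemm}
\begin{proof}
We may assume that $\|x\|\leq1$. Choose a separable unital $C^*$-subalgebra $D$
which contains $x$ and the entries of $b$, and over which the assumed inequality
holds. Put $A_\infty=\ell^\infty(A)/c_0(A)$. Definition \ref{along} yields an
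order zero map $\psi:M_n\rightarrow A_\infty\cap D'$ and $v\in A_\infty$ with
$v^*v=(1-\psi(1))x$ and $zv=v$, where $z=\psi(e_{11})$. In particular
$(1-\psi(1))x\precsim z$. By (CS4) and (CS5) we have, over $A_\infty$,
$$ [x]\leq[x\psi(1)]+[z]=n[xz]+[z]\leq n[bz]=[b\psi(1)]\leq[b]. $$
Passing to representing sequences we obtain $x\precsim b$ over $A$.
\end{proof}

\section{Groups with a displaceable normal subgroup}

All groups are countable and discrete. For a subgroup $H$ of $G$ we regard
$C^*(H)$ as a subalgebra of $C^*(G)$. For a normal subgroup $N$ we denote by
$I(G,N)$ the kernel of $C^*(G)\rightarrow C^*(G/N)$, and we write $I(H)=I(H,H)$ for
the augmentation ideal. The aim of this section is to show that $C^*(G)$ is
divisible along $I(G,N)$ under the following hypothesis.

\begin{defi}\label{displaceable}
{\rm A perfect normal subgroup $N$ of $G$ is {\em displaceable} if there is a
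homomorphism $\chi$ from $G$ onto an amenable group $Q$ with the following
property. For every finitely generated $H\leq N$, finite $E\subseteq G$ and
$m\geq1$ there is $t\in N$ such that, with
$K=\langle t^jHt^{-j}:1\leq j\leq m\rangle$,
\begin{description}
\item[(DS1)] the groups $t^jHt^{-j}$, $0\leq j\leq m$, commute with one another,
\item[(DS2)] if $g\in E$ and $\chi(g)=1$ then $g$ commutes with $K$,
\item[(DS3)] if $g\in E$ and $\chi(g)\neq1$ then $gKg^{-1}$ commutes with $K$.
\end{description}}
\end{defi}

\begin{exam}\label{conjugates}
{\rm We say that $G$ has {\em chains of commuting conjugates} if for every
finitely generated $H\leq G$ and every $m$ some $t\in G$ satisfies (DS1). This is a
variant of the condition studied in \cite{cflm}. It holds in
$SL_\infty(\Z)=\bigcup_nSL_n(\Z)$, where $t$ may be taken to permute blocks of
coordinates cyclically.

For such a group, $N=[G,G]$ is displaceable with $Q$ trivial. To see that $N$ is
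perfect, take $a,b\in G$ and choose $t$ for $H=\langle a,b\rangle$ and $m=2$. Then
$$ [a,b]=[\,ata^{-1}t^{-1},\;bt^2b^{-1}t^{-2}\,]\in[N,N]. $$
Given $H$, $E$ and $m$, choose $t\in G$ for $\langle H,E\rangle$ and $m$. Next
choose $f$ which conjugates $\langle H,E,t\rangle$ into its own centralizer. The
element $tft^{-1}f^{-1}$ lies in $N$ and conjugates $\langle H,E,t\rangle$ in the same
way as $t$ does. Hence it satisfies (DS1) and (DS2).}
\end{exam}

\begin{exam}\label{projective}
{\rm Let $G$ be a group of increasing homeomorphisms of an open interval
$X\subseteq\R$, each of them piecewise projective with finitely many pieces.
Let $G_c$ be the subgroup of compactly supported elements. We call $G$
{\em compressing} if for every compact $J\subseteq X$ and non-empty open
$U\subseteq X$ there is $g\in G_c$ with $gJ\subseteq U$. Thompson's group $F$,
acting on $(0,1)$, is compressing (cf. \cite[Lemma 4.2]{cfp}).

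We claim that $N=[G_c,G_c]$ is displaceable whenever $G$ is compressing. First
note that the element $g$ above can be taken in $N$. For this, replace it by
$gfg^{-1}f^{-1}$, where $f\in G_c$ moves the support of $g$ off $J$. Let $\chi$ send
an element of $G$ to its germ at the right end of $X$. The group $Q$ of these germs
embeds in a point stabilizer of $PSL_2(\R)$, and so it is solvable.

Let $H\leq G_c$ be finitely generated, with support in a compact set $J$, and let
$E\subseteq G$ be finite. A non-trivial projective map has at most two fixed
points. Hence near the right end of $X$ there is a relatively compact open
interval $U$, disjoint from $J$, such that each $g\in E$ fixes $U$ pointwise if
$\chi(g)=1$ and satisfies $gU\cap U=\emptyset$ otherwise. Take $t\in N$ with
$t(J\cup\overline U)\subseteq U$. Then $t^jJ\subseteq U$ for all $j\geq1$, and so
the sets $t^jJ$, $j\geq0$, are disjoint. This gives (DS1)--(DS3). It also shows that
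$G_c$ has chains of commuting conjugates, so that $N$ is perfect by Example
\ref{conjugates}.}
\end{exam}

For the rest of this section $N$ is a displaceable subgroup of $G$. We first find
a single matrix cone which generates a large ideal.

\begin{lemm}\label{cone}
Let $H_1\leq N$ be finitely generated, let $e_1,\ldots,e_p\in I(H_1)_+$, and let
$k\geq1$ and $\eps>0$. Then there are a finitely generated group $H$ with
$H_1\leq H\leq N$, an order zero map $\phi:M_k\rightarrow C^*(H)$, a positive
contraction $c\in C^*(H)$ commuting with $\phi(M_k)$, and an integer $M\geq1$,
such that $c\phi(1)=c$ and
$$ [(e_i-\eps)_+]\leq M[c] \quad\text{over } C^*(H), \qquad i=1,\ldots,p. $$
\end{lemm}
\begin{proof}
Every finite dimensional unitary representation of $N$ is trivial. Indeed, the
algebra which it generates is already generated by a finitely generated subgroup,
and hence by each conjugate of that subgroup in $N$. So the algebra is commutative
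by (DS1), while $N$ is perfect.

The irreducible representations $\pi$ of $C^*(N)$ with
$\max_i\|\pi(e_i)\|\geq\eps/2$ are therefore infinite dimensional, and they form
a compact subset of the spectrum. Thus there are order zero maps
$\phi_1,\ldots,\phi_m:M_k\rightarrow C^*(N)$ such that each of these
representations has $\max_j\|\pi(\phi_j(1))\|>0$. By compactness this maximum is
bounded away from zero. After a small perturbation we may thus assume that
all $\phi_j$ take values in the algebra of one finitely generated subgroup.
Choose $t\in N$ as in (DS1) for that subgroup, and apply Lemma \ref{join} to the maps
$\Ad t^j\circ\phi_j$. We obtain an order zero map $\phi_0$, with values in the
algebra of a finitely generated subgroup of $N$, such that $\pi(\phi_0(1))\neq0$
for all the above $\pi$.

It follows that each $(e_i-\eps/2)_+$ lies in the closed ideal of $C^*(N)$
generated by $\phi_0(1)$. So for small $\delta\in(0,1)$ and large $M$ it is at
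distance less than $\eps/2$ from a sum $\sum_{j=1}^My_{ij}^*cy_{ij}$, where
$c=(\phi_0(1)-\delta)_+$ and $y_{ij}\in\C[N]$. Put $\phi=f(\phi_0)$ with
$f(s)=\min(1,s/\delta)$, take $H$ so large that $C^*(H)$ contains all these
elements, and apply (CS3).
\end{proof}

The next lemma makes the defect small relative to the given elements.

\begin{lemm}\label{defect}
Let $H$, $\phi$, $c$ and $M$ be as in Lemma \ref{cone}, and put $m=Mk$. Suppose that
$t$ satisfies {\rm(DS1)}, and let $K=\langle t^jHt^{-j}:1\leq j\leq m\rangle$. Then
there are an order zero map $\Phi:M_k\rightarrow C^*(K)$ and $h\in C^*(K)_+$
commuting with $\Phi(M_k)$, such that $h\Phi(1)=h$ and
$$ (e_i-\eps)_+(1-\Phi(1))\precsim h\Phi(e_{11}) \quad\text{over } C^*(N),
   \qquad i=1,\ldots,p. $$
\end{lemm}
\begin{proof}
For $j\geq1$ put $\phi_j=\Ad t^j\circ\phi$, $c_j=t^jct^{-j}$ and $x_j=1-\phi_j(1)$.
Thus $c_jx_j=0$. Let $\Phi$ be obtained from $\phi_1,\ldots,\phi_m$ by Lemma
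\ref{join}, and define
$$ h_l=c_lx_{l+1}\cdots x_m \quad (1\leq l\leq m), \qquad h=h_1+\cdots+h_m. $$
The elements $h_l$ are positive and mutually orthogonal. They commute with
the ranges of $\phi_1,\ldots,\phi_m$, and hence with the range of $\Phi$. Since
$h_l\phi_l(1)=h_l$ and $\phi_l(1)\leq\Phi(1)\leq1$, we have $h\Phi(1)=h$.

Put $d=x_1\cdots x_m$ and $w=c\phi(e_{11})d$. We have $1-\Phi(1)=\min_jx_j$, and so
$(1-\Phi(1))^m\leq d$. As $C^*(K)$ commutes with $C^*(H)$, (CS4) and (CS5) give
$$ [(e_i-\eps)_+(1-\Phi(1))]\leq[(e_i-\eps)_+d]\leq M[cd]=Mk[w]=m[w]. $$
On the other hand, for $1\leq l\leq m$,
$$ t^lwt^{-l}=c_l\phi_l(e_{11})x_{l+1}\cdots x_{l+m}\leq h_l\phi_l(e_{11})
   \precsim h_l\Phi(e_{11}), $$
where the last step uses Lemma \ref{join} and (CS4). Summing over $l$ we get
$m[w]\leq[h\Phi(e_{11})]$.
\end{proof}

If $Q$ is trivial then $\Phi$ can be made to commute with any finite subset of
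$G$, and little remains to be done. In general the elements of $G$ permute
conjugates of $\Phi$ indexed by $Q$. We attach a label to each conjugate, and use
the one with the largest label in a F{\o}lner set.

\begin{theo}\label{divisible}
If $N$ is a displaceable subgroup of $G$, then $C^*(G)$ is divisible along $I(G,N)$.
\end{theo}
\begin{proof}
Fix $n,R\geq1$, a finite symmetric set $S\subseteq G$ containing $1$, a finitely
generated $H_0\leq N$, a positive contraction $e\in I(H_0)$, and $\eps>0$. We will
construct an order zero map $\psi:M_n\rightarrow C^*(G)$ commuting with $e$, and
$z\in C^*(G)_+$, such that
\begin{gather}
\|s\psi(y)s^{-1}-\psi(y)\|\leq2\|y\|/R \qquad (s\in S,\;y\in M_n),
   \label{central} \\
(e-\eps)_+(1-\psi(1))\precsim z, \qquad \psi(e_{11})z=z. \label{small}
\end{gather}
This is enough. Indeed, (\ref{central}) gives (DV1) when $S$ and then $R$ are
chosen large. Since $N$ is normal, $I(N)$ contains an approximate unit for
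$I(G,N)$. So for $x$ as in Definition \ref{along} we can choose $H_0$, $e$ and $\eps$
with $x^{1/2}(e-\eps)_+x^{1/2}$ close to $x$. By (\ref{small}) there is $v_0$ in
$z^{1/2}C^*(G)$ with $v_0^*v_0$ close to $(e-\eps)_+(1-\psi(1))$. Then $v=v_0x^{1/2}$
satisfies (DV2), provided that $\psi(1)$ almost commutes with $x^{1/2}$.

\vspace{2mm}
We begin by choosing the parameters. Since $Q$ is amenable, there is a finite
$V\subseteq Q$ such that $W=\chi(S)^{2R}V$ satisfies $|V|/|W|>n/(n+1)$. For $i\in Q$ let
$d(i)\in\{0,1,\ldots,\infty\}$ be the least $d$ with $i\in\chi(S)^dV$, and put
$$ \alpha(i)=\min\{1,(2-d(i)/R)_+\}, \qquad \beta(i)=(1-d(i)/R)_+. $$
Then $\beta=1$ on $V$, and $\alpha=1$ wherever $\beta\neq0$. Left translation by an
element of $\chi(S)$ changes $\alpha$ and $\beta$ by at most $1/R$, and keeps their
supports inside $W$.

Call a function $\lambda:W\rightarrow\{1,\ldots,q\}$ {\em good} if it is injective,
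omits the value $q$, and attains its maximum at a point $i(\lambda)$ of $V$. The
proportion of good functions tends to $|V|/|W|$ as $q\rightarrow\infty$. Fix
$q\geq2$ for which this proportion is at least $n/(n+1)$. Put $r=|W|2^{|W|}$ and
$k=qnr$, and identify $M_k$ with $M_q\otimes M_n\otimes M_r$.

For $i\in W$ choose $u_i\in G$ with $\chi(u_i)=i$. Apply Lemma \ref{cone} to the
elements $u_i^{-1}eu_i$ and the group generated by the $u_i^{-1}H_0u_i$, obtaining
$H$, $\phi$, $c$ and $M$. Let $E$ consist of all $u_l^{-1}su_i$ with $i,l\in W$ and
$s\in S$. Choose $t$ and $K$ as in Definition \ref{displaceable} for $H$, $E$ and
$m=Mk$, and let $\Phi$ and $h$ be given by Lemma \ref{defect}. Put
$$ K_i=u_iKu_i^{-1}, \qquad \Phi_i=\Ad u_i\circ\Phi \qquad (i\in W). $$
The groups $K_i$ commute with $H_0$ by (DS1), and with one another by (DS3). By
(DS2), we have $\Ad s\circ\Phi_i=\Phi_{\chi(s)i}$ whenever $s\in S$ and
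$i,\chi(s)i\in W$. Conjugating the conclusion of Lemma \ref{defect} by $u_i$ we get
\begin{equation}\label{cell}
[(e-\eps)_+(1-\Phi_i(1))]\leq\zeta \qquad (i\in W),
\end{equation}
where $\zeta=[h\Phi(p)]$ for any minimal projection $p\in M_k$.

For $j=1,2,3,4$ let $\kappa_j$ be the continuous function which is $0$ on
$[0,(j-1)/4]$, is $1$ on $[j/4,1]$, and is linear in between. Write
$\Phi_i^{(j)}=\kappa_j(\Phi_i)$. For $j<j'$ and $y,y'\in M_k$ we have
\begin{equation}\label{levels}
\Phi_i^{(j)}(y)\Phi_i^{(j')}(y')=\Phi_i^{(j')}(yy')=\Phi_i^{(j')}(y)\Phi_i^{(j)}(y').
\end{equation}

\vspace{2mm}
We now define $\psi$. For $i\in W$, $1\leq a\leq q$ and $y\in M_n$ set
\begin{align*}
\mu_{i,a} &= \Phi_i^{(2)}((e_{aa}+\cdots+e_{qq})\otimes1\otimes1), \\
\rho_{i,a}(y) &= \Phi_i^{(3)}(e_{aa}\otimes y\otimes1), \\
f_{i,a} &= \min\bigl(\{\beta(i)\}\cup\{1-\alpha(l)\mu_{l,a}:l\in W,\;l\neq i\}\bigr), \\
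\psi(y) &= \sum_{i,a}f_{i,a}\,\rho_{i,a}(y).
\end{align*}
Let $D$ be the unital $C^*$-algebra generated by all $\mu_{i,a}$ and
$\rho_{i,a}(M_n)$. By (\ref{levels}), the product of $\mu_{i,a}$ and $\rho_{i,b}(y)$, in
either order, is $\rho_{i,b}(y)$ if $b\geq a$ and is $0$ otherwise. Hence the elements
$\mu_{i,a}$, $f_{i,a}$ and $\rho_{i,a}(1)$ are central in $D$, and they are scalars in
every irreducible representation of $D$.

In such a representation at most one of the maps $f_{i,a}\rho_{i,a}$ is non-zero.
For suppose that the maps indexed by $(i,a)\neq(l,b)$ are both non-zero, where
$b\geq a$. Then $l\neq i$, since $\rho_{i,a}(1)\rho_{i,b}(1)=0$ for $a\neq b$. From
$f_{l,b}\neq0$ we get $\beta(l)\neq0$ and so $\alpha(l)=1$. From $\rho_{l,b}\neq0$ we
get $\mu_{l,a}=1$. Thus $f_{i,a}=0$, a contradiction. Consequently $\psi$ is an order
zero map, and it clearly commutes with $e$.

For $s\in S$, the map $\Ad s\circ\psi$ is given by the same formulas as $\psi$, with
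$\alpha$ and $\beta$ replaced by their translates under $\chi(s)$. This changes each
$f_{i,a}$ by at most $1/R$ in norm. In an irreducible representation of $D$ each of
the two sums has at most one non-zero term, and (\ref{central}) follows.

\vspace{2mm}
It remains to prove (\ref{small}). The element $z$ will be a sum of two orthogonal
terms. Since the $\Phi_i$ have commuting ranges, the formula
$\Theta(\bigotimes_iy_i)=\prod_i\Phi_i^{(4)}(y_i)$ defines an order zero map on
$M_k^{\otimes W}$. For a good function $\lambda$ let
$P_\lambda=\bigotimes_i(e_{\lambda(i)\lambda(i)}\otimes1\otimes1)$. For $y\in M_n$ let
$y^\lambda\in M_k^{\otimes W}$ be $1\otimes y\otimes1$, placed in the factor
$i(\lambda)$. Let $Y\in M_k^{\otimes W}$. By (\ref{levels}), $\mu_{l,a}$ acts on
$\Theta(P_\lambda Y)$ as $1$ if $\lambda(l)\geq a$ and as $0$ otherwise, and
$\rho_{l,a}(y)$ annihilates $\Theta(P_\lambda Y)$ unless $a=\lambda(l)$. Hence
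$f_{l,\lambda(l)}$ acts as $1$ if $l=i(\lambda)$ and as $0$ otherwise. Therefore
$$ \psi(y)\Theta(P_\lambda Y)=\Theta(y^\lambda P_\lambda Y). $$
Put $P=\sum_\lambda P_\lambda$ and $P'=\sum_\lambda e_{11}^\lambda P_\lambda$, with both
sums over good functions, and let $z_1=\Theta(P')$. Then $\psi(e_{11})z_1=z_1$. Also
$\psi(1)\Theta(P)=\Theta(P)$, and so $\Theta(P)\leq\psi(1)$. Using
$1-\kappa_4(s)\leq4(1-s)$ we obtain
$$ 1-\psi(1)\leq\Theta(1-P)+(1-\Theta(1))\leq\Theta(1-P)+4\sum_{i\in W}(1-\Phi_i(1)). $$
By the choice of $q$, the normalized trace of $1-P$ is at most $1/(n+1)$, and that
of $P'$ is at least $1/(n+1)$. So $\Theta(1-P)\precsim z_1$ by (CS5). All terms in the
last display commute with $e$. Multiplying it by $(e-\eps)_+$ and using
(\ref{cell}) we get
\begin{equation}\label{twoparts}
[(e-\eps)_+(1-\psi(1))]\leq[z_1]+|W|\zeta.
\end{equation}

Fix $o\in V$, and put $h_o=u_ohu_o^{-1}$ and
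$$ \nu_l=\Phi_l^{(1)}(e_{qq}\otimes1\otimes1), \qquad
   T=\prod_{l\neq o}(1-\nu_l), \qquad
   z_2=h_o\Phi_o(e_{qq}\otimes e_{11}\otimes1)\,T. $$
We have $z_1z_2=0$, because good functions omit the value $q$. For $l\neq o$ we have
$\mu_{l,q}(1-\nu_l)=0$ by (\ref{levels}), and hence $f_{o,q}z_2=\beta(o)z_2=z_2$. Since
$h_o\Phi_o(1)=h_o$, we also have $\rho_{o,q}(e_{11})z_2=z_2$. As
$f_{o,q}\rho_{o,q}(e_{11})\leq\psi(e_{11})\leq1$, it follows that $\psi(e_{11})z_2=z_2$.

Over $C^*(K_l)$ the element $\nu_l$ is equivalent to
$\Phi_l^{(1)}(e_{11}\otimes1\otimes1)$, which is dominated by $1-\nu_l$. Thus
$[1]\leq2[1-\nu_l]$ over $C^*(K_l)$. Let
$w=h_o\Phi_o(e_{qq}\otimes e_{11}\otimes e_{11})$. Applying (CS4) once for each
$l\neq o$ we find that $\zeta=[w]\leq2^{|W|}[wT]$. By (CS5),
$$ |W|\zeta\leq r[wT]=[z_2]. $$
Together with (\ref{twoparts}), this shows that $z=z_1+z_2$ satisfies (\ref{small}).
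\end{proof}

\section{Stable rank of full group algebras}

Let $A$ be a unital $C^*$-algebra. A column $a\in A^n$ is {\em unimodular} if $a^*a$
is invertible. The stable rank $\sr(A)$ is the infimum of those $n$ for which the
unimodular columns are dense in $A^n$. We need three facts from \cite{r}.
\begin{description}
\item[(SR1)] Stable rank does not increase on passing to a quotient (Theorem 4.3).
\item[(SR2)] If $A\neq0$ and $2[1]\leq[1]$, that is, if $A$ contains two isometries
with orthogonal ranges, then $\sr(A)=\infty$ (Proposition 6.5).
\item[(SR3)] $\sr(C(X))=\lfloor\dim X/2\rfloor+1$ (Proposition 1.7). In particular,
an abelian group of torsion-free rank $d$ has a $C^*$-algebra of stable rank
$\lfloor d/2\rfloor+1$.
\end{description}
By (SR1) and (SR2), a purely infinite simple quotient makes the stable rank
infinite. Our first result gives a way of excluding such quotients. Consider the
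following condition on a normal subgroup $N$ of $G$.
\begin{description}
\item[(\dag)] For every finitely generated $K\leq N$ and all
$g_1,\ldots,g_p\in G\setminus\{1\}$ there are conjugates $K_1,\ldots,K_p$ of $K$ in $G$
such that the $2p$ groups $K_l$ and $g_lK_lg_l^{-1}$ commute with one another.
\end{description}
It holds in Example \ref{projective}. There we can choose open intervals $U_l$ such
that the $2p$ sets $U_l$ and $g_lU_l$ are disjoint, and take $K_l$ supported in $U_l$.

\begin{prop}\label{trace}
Let $N$ be a perfect normal subgroup of $G$ satisfying {\rm(\dag)}, and let $\pi$ be a
unitary representation of $G$ on a non-zero space. If $1\in\pi(I(G,N))$ then
$\pi(C^*(G))$ has a tracial state. Consequently, every purely infinite simple
quotient of $C^*(G)$ is a quotient of $C^*(G/N)$.
\end{prop}
\begin{proof}
Since $I(N)$ contains an approximate unit for $I(G,N)$, there is a finitely generated
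$H\leq N$ with $1\in\pi(I(H))$. Choose a finitely generated $K\leq N$ with
$H\leq[K,K]$. Every character of $C^*(K)$ vanishes on $I(H)$, and so $\pi(C^*(K))$ has
no characters. The same is true for all conjugates of $K$.

Let $g_1,\ldots,g_p\neq1$, and take $K_l$ as in (\dag). Let $\sigma$ be an irreducible
representation of the $C^*$-algebra generated by the images under $\pi$ of the $2p$
groups in (\dag). Under $\sigma\pi$ these groups generate mutually commuting
factors, none of which is $\C$. Choose a self-adjoint $y_l\in C^*(K_l)$ such that
$\sigma\pi(y_l)$ is not a scalar, and put $y_l'=g_ly_lg_l^{-1}$. We can find a point
in the spectrum of $\sigma\pi(y_l')$ and a different point in the spectrum of
$\sigma\pi(y_l)$. Let $f_l'$ and $f_l$ be continuous functions with disjoint compact
supports which are non-zero at these two points, respectively.

The product of a non-zero element of a factor and a non-zero element of its
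commutant is non-zero. Hence $\prod_lf_l(y_l)f_l'(y_l')$ has non-zero image under
$\sigma\pi$, and so under $\pi$. Let $\xi$ be a unit vector in the range of its image
under $\pi$. Then $\xi$ and $\pi(g_l^{-1})\xi$ lie in spectral subspaces of $\pi(y_l)$
which correspond to disjoint sets. Thus $\langle\pi(g_l)\xi,\xi\rangle=0$ for all $l$.

Letting $\{g_1,\ldots,g_p\}$ exhaust $G\setminus\{1\}$, we obtain as a weak$^*$ limit a
state of $\pi(C^*(G))$ which vanishes at $\pi(g)$ for every $g\neq1$. Such a state is
tracial. The last assertion follows, because the image of $I(G,N)$ in a simple
quotient either is zero or contains $1$.
\end{proof}

The next two lemmas concern an arbitrary algebra which is divisible along an
ideal. A matrix over $A$ is called {\em full} if its entries generate $A$ as an ideal.
For a column $a$ we write $|a|=(a^*a)^{1/2}$ and $|a^*|=(aa^*)^{1/2}$.

\begin{lemm}\label{full}
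Let $A$ be divisible along $I$. If $a\in A^n$ is unimodular modulo $I$, then $a$ is a
limit of full columns which are unimodular modulo $I$.
\end{lemm}
\begin{proof}
Choose $\gamma\in(0,1)$ such that $|a|\geq\gamma$ modulo $I$. Let $x=f(|a|)$, where $f$ is
continuous, takes values in $[0,1]$, equals $1$ on $[0,\gamma/2]$ and vanishes on
$[\gamma,\infty)$. Then $x\in I$. Let $0<\eta<\gamma/2$, and let $a_1$ be the first entry
of $a$. Take $\psi:M_2\rightarrow A$ and $v$ as in Definition \ref{along}, for $x$,
$\F=\{a_1\}$ and $\eps=\eta/4$. Let $a'$ be obtained from $a$ by adding
$\eta\psi(e_{12})$ to $a_1$. Then $\|a'-a\|\leq\eta$, and $a'$ is unimodular modulo $I$.

Suppose that an irreducible representation $\pi$ annihilates the entries of $a'$.
Then $\|\pi(|a|)\|\leq\eta$, and so $\pi(x)=1$. Since
$\pi(a_1)=-\eta\pi\psi(e_{12})$, condition (DV1) gives
$$ \|\pi\psi(1)\|^2=\|\pi(\psi(e_{11})^2-\psi(e_{22})^2)\|
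   =\|\pi([\psi(e_{12}),\psi(e_{21})])\|\leq1/4. $$
Now the first part of (DV2) forces $\pi(v)=0$, and the second gives
$\|1-\pi\psi(1)\|<1/4$. These two estimates are incompatible, and so $a'$ is full.
\end{proof}

\begin{lemm}\label{relative}
Let $A$ be divisible along $I$. If $A$ has no purely infinite simple quotient, then
$\sr(A)\leq\max\{2,\sr(A/I)\}$.
\end{lemm}
\begin{proof}
We may assume that $n=\max\{2,\sr(A/I)\}$ is finite. We claim that the inequality
$2[1]\leq[1]$ holds in no non-zero quotient of $A$. Otherwise it holds in a simple
quotient $B$. By (SR1) and (SR2), $B$ is not a quotient of $A/I$. So $I$ maps onto $B$,
and $B$ is divisible along itself. For each non-zero $b\in B_+$ there is $r$ with
$[1]\leq r[b]$, and then $r[1]+[1]\leq[1]\leq r[b]$. Lemma \ref{comparison} gives
$1\precsim b$. Hence $B$ is purely infinite, contrary to the hypothesis.

Let $a\in A^n$. We must approximate $a$ by unimodular columns. By the choice of $n$
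and Lemma \ref{full}, we may assume that $a$ is full and unimodular modulo $I$. For
$\delta>0$ put
$$ x=(2\delta-|a|)_+\in A, \qquad c=(|a|-2\delta)_+\in A, \qquad
   b=(\delta-|a^*|)_+\in M_n(A). $$
Take $\delta$ so small that $x\in I$ and $c$ is full. Since $xc=0$, we have
$[x]+[c]\leq[1]$. The matrix $b+aa^*$ is invertible, and so
$$ 2[1]\leq n[1]\leq[b]+[a^*a]\leq[b]+[1]. $$
Applying the claim to the quotient of $A$ by the ideal generated by the entries
of $b$, we see that $b$ is full. Choose $r$ such that $[1]\leq r[b]$ and $[1]\leq r[c]$.
Iteration of the last display gives $(j+1)[1]\leq j[b]+[1]\leq(j+r)[b]$ for all $j$.
With $j=r(r+1)$ we obtain
$$ (j+r)[x]+[1]\leq j[x]+(r+1)[1]\leq j[x]+j[c]\leq j[1]\leq(j+r)[b]. $$
Therefore $x\precsim b$ by Lemma \ref{comparison}. By (CS3) there is a column
$w\in b^{1/2}A^n$ with $w^*w=(x-\delta/2)_+=(3\delta/2-|a|)_+$.

Let $f(s)=(s-\delta)_+/s$, with $f(0)=0$, and put $a'=af(|a|)=f(|a^*|)a$. Then
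$\|a-a'\|\leq\delta$. Also $b^{1/2}a'=0$, and so $w^*a'=0$. Thus for every $\eta>0$ the
element
$$ (a'+\eta w)^*(a'+\eta w)=(|a|-\delta)_+^2+\eta^2(3\delta/2-|a|)_+ $$
is invertible. Since $\delta$ and then $\eta$ can be taken arbitrarily small, the
proof is complete.
\end{proof}

Our main theorem combines these results with Theorem \ref{divisible}.

\begin{theo}\label{main}
Let $N$ be a displaceable subgroup of a countable group $G$. If $C^*(G)$ has a purely
infinite simple quotient then $\sr(C^*(G))=\infty$. Otherwise
\begin{equation}\label{formula}
\sr(C^*(G/N))\leq\sr(C^*(G))\leq\max\{2,\sr(C^*(G/N))\}.
\end{equation}
If $N$ also satisfies {\rm(\dag)}, then {\rm(\ref{formula})} holds in both cases.
\end{theo}
\begin{proof}
The first assertion and the lower bound follow from (SR1) and (SR2). The upper bound
follows from Theorem \ref{divisible} and Lemma \ref{relative}. If (\dag) holds and
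there is a purely infinite simple quotient, then it is a quotient of $C^*(G/N)$ by
Proposition \ref{trace}. In that case all three terms of (\ref{formula}) are infinite.
\end{proof}

Condition (\dag) cannot be dropped from the last assertion. Let
$G=(\bigoplus_\N\FF_4)\rtimes S_\infty$, where $\FF_4$ is the free group on four
generators and $S_\infty$ is the group of finitely supported permutations. This group
has chains of commuting conjugates, and its abelianization has rank four. The Cuntz
algebra $\O_2$ is generated by four unitaries, so $C^*(G)$ maps onto
$\O_2^{\otimes\N}\rtimes S_\infty$ and has infinite stable rank.

For $n\geq2$ let $F(n)$ be the group of increasing piecewise linear homeomorphisms
of $(0,1)$ with finitely many breakpoints, all in $\Z[1/n]$, and with slopes in
$n^\Z$. Thus $F(2)=F$. Let $\Lambda$ be the Lodha--Moore group, denoted $G_0$ in
\cite{lm}. It is a finitely presented non-amenable group of piecewise projective
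homeomorphisms of $\R$, and it contains a subgroup whose action is topologically
conjugate to that of $F$.

\begin{coro}\label{thompson}
Formula {\rm(\ref{formula})} holds for every compressing group $G$, with
$N=[G_c,G_c]$. In particular,
$$ \sr(C^*(F))=\sr(C^*(\Lambda))=2, \qquad \sr(C^*(F(n)))=\lfloor n/2\rfloor+1. $$
Every integer greater than one is the stable rank of the full $C^*$-algebra of a
finitely presented non-amenable group.
\end{coro}
\begin{proof}
The first statement follows from Theorem \ref{main}, since $N$ is displaceable and
satisfies (\dag). The groups $F(n)$ and $\Lambda$ are compressing. Their commutator
subgroups are simple, and their abelianizations are $\Z^n$ and $\Z^3$, respectively
(cf. \cite[\S4]{b} and \cite{blr}). As $N$ is a non-trivial normal subgroup of the
commutator subgroup, the two coincide. The stated values now follow from (SR3).

For $d\geq0$, the subgroup $[\Lambda,\Lambda]$ is displaceable in $\Lambda\times\Z^d$,
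as one sees by composing $\chi$ with the projection onto $\Lambda$. In a simple
quotient of $C^*(\Lambda\times\Z^d)$ the group $\Z^d$ acts by scalars. Such a quotient
is thus a quotient of $C^*(\Lambda)$, and so it is not purely infinite. Hence
$\sr(C^*(\Lambda\times\Z^d))=\lfloor(d+3)/2\rfloor+1$.
\end{proof}

Recall that a non-trivial group $G$ is {\em algebraically closed} if every finite
system of equations over $G$ which is solvable in an overgroup is solvable in $G$.
Such groups are simple and non-abelian, and every countable group embeds in a
countable one (cf. \cite[\S IV.8]{ls}).

\begin{coro}\label{large}
If $G$ is $SL_\infty(\Z)$ or a countable algebraically closed group, then
$\sr(C^*(G))\leq2$. In particular, every countable group embeds in a countable simple
group whose full $C^*$-algebra has stable rank at most two.
\end{coro}
\begin{proof}
These groups are perfect and have chains of commuting conjugates. For an
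algebraically closed group this is because (DS1) amounts to finitely many equations
in $t$, which are solvable in $G\wr\Z$. So $N=G$ is displaceable by Example
\ref{conjugates}, and it suffices to see that (\ref{formula}) holds.

An algebraically closed group satisfies (\dag). Indeed, in $K^p\wr G$ the $p$ copies of
$K$ over the identity of $G$ have the required commutation properties, and they become
conjugate to $K$ in an iterated HNN extension. Hence the finitely many equations for
the conjugating elements are solvable in $G$.

Finally, let $\pi$ be a unitary representation of $SL_\infty(\Z)$ on a non-zero
space, and let $n\geq3$ be odd. By a theorem of Boutonnet and Houdayer \cite{bh}, the
restriction of $\pi$ to $SL_n(\Z)$ either has a non-zero finite dimensional
subrepresentation or weakly contains the regular representation. In both cases
$\pi(C^*(SL_n(\Z)))$ has a tracial state. Extending these to states and taking a
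weak$^*$ limit, we get a tracial state on $\pi(C^*(SL_\infty(\Z)))$. So there is no
purely infinite simple quotient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak1} R. J. Archbold and E. Kaniuth, {\em Stable rank and real rank for some
classes of group $C^*$-algebras}, Trans. Amer. Math. Soc. {\bf 357} (2005),
2165--2186.

\bibitem{ak2} R. J. Archbold and E. Kaniuth, {\em On the stable rank and real rank of
group $C^*$-algebras of nilpotent locally compact groups}, Math. Scand. {\bf 97}
(2005), 89--103.

\bibitem{bh} R. Boutonnet and C. Houdayer, {\em Stationary characters on lattices of
semisimple Lie groups}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 133} (2021), 1--46.

\bibitem{b} K. S. Brown, {\em Finiteness properties of groups}, J. Pure Appl. Algebra
{\bf 44} (1987), 45--75.

\bibitem{bg} C. Bruce and S. Geffen, {\em $C^*$-selflessness and
$\mathcal Z$-stability for Thompson's group $F$}, arXiv:2610.28473.

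\bibitem{blr} J. Burillo, Y. Lodha and L. Reeves, {\em Commutators in groups of
piecewise projective homeomorphisms}, Adv. Math. {\bf 332} (2018), 34--56.

\bibitem{cflm} C. Campagnolo, F. Fournier-Facio, Y. Lodha and M. Moraschini, {\em An
algebraic criterion for the vanishing of bounded cohomology}, preprint, 2023.

\bibitem{cfp} J. W. Cannon, W. J. Floyd and W. R. Parry, {\em Introductory notes on
Richard Thompson's groups}, Enseign. Math. {\bf 42} (1996), 215--256.

\bibitem{dm} A. Dudko and K. Medynets, {\em Finite factor representations of
Higman--Thompson groups}, Groups Geom. Dyn. {\bf 8} (2014), 375--389.

\bibitem{dhr} K. Dykema, U. Haagerup and M. R{\o}rdam, {\em The stable rank of some
free product $C^*$-algebras}, Duke Math. J. {\bf 90} (1997), 95--121.

\bibitem{go} M. Gerasimova and D. Osin, {\em On invertible elements in reduced
$C^*$-algebras of acylindrically hyperbolic groups}, J. Funct. Anal. {\bf 279} (2020),
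108689.

\bibitem{ho} I. Hirshberg and J. Orovitz, {\em Tracially $\mathcal Z$-absorbing
$C^*$-algebras}, J. Funct. Anal. {\bf 265} (2013), 765--785.

\bibitem{hrw} I. Hirshberg, M. R{\o}rdam and W. Winter, {\em $C_0(X)$-algebras,
stability and strongly self-absorbing $C^*$-algebras}, Math. Ann. {\bf 339} (2007),
695--732.

\bibitem{kp} D. Kerr and S. Petrakos, {\em Topological full groups and stable rank
one}, arXiv:2607.04300.

\bibitem{kr} E. Kirchberg and M. R{\o}rdam, {\em Non-simple purely infinite
$C^*$-algebras}, Amer. J. Math. {\bf 122} (2000), 637--666.

\bibitem{lm} Y. Lodha and J. T. Moore, {\em A nonamenable finitely presented group of
piecewise projective homeomorphisms}, Groups Geom. Dyn. {\bf 10} (2016), 177--200.

\bibitem{l} T. A. Loring, {\em Lifting solutions to perturbing problems in
$C^*$-algebras}, Fields Inst. Monogr. {\bf 8}, Amer. Math. Soc., 1997.

\bibitem{ls} R. C. Lyndon and P. E. Schupp, {\em Combinatorial group theory},
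Springer, 1977.

\bibitem{ms} H. Matui and Y. Sato, {\em $\mathcal Z$-stability of crossed products by
strongly outer actions II}, Amer. J. Math. {\bf 136} (2014), 1441--1496.

\bibitem{o} OpenAI, {\em Thompson's group $F$ is nonamenable}, preprint, September
2026, github.com/openai/math.

\bibitem{r} M. A. Rieffel, {\em Dimension and stable rank in the $K$-theory of
$C^*$-algebras}, Proc. London Math. Soc. {\bf 46} (1983), 301--333.

\bibitem{ro} M. R{\o}rdam, {\em The stable and the real rank of
$\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. {\bf 15} (2004), 1065--1084.

\bibitem{w} W. Winter, {\em Strongly self-absorbing $C^*$-algebras are
$\mathcal Z$-stable}, J. Noncommut. Geom. {\bf 5} (2011), 253--264.

\bibitem{wz} W. Winter and J. Zacharias, {\em Completely positive maps of order zero},
M\"unster J. Math. {\bf 2} (2009), 311--324.

\end{thebibliography}

\end{document}
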